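\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{\geq 0}}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\lw}{lw}
\DeclareMathOperator{\vw}{vw}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Flt}{Flt}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Volume bounds for wide convex bodies]{Volume bounds for wide convex bodies with a given number of interior integral points}
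\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a convex body in $\R^d$ with $k$ interior integral points has volume at most $k(d+1)^d/d!$ if its lattice projections are large, for instance if its lattice width is at least $2d+2$. For $k=1$ this is Ehrhart's bound, with no assumption on the barycenter. It follows from a partition of the body into small pieces with integral barycenters. We deduce an asymptotically sharp version of Scott's inequality in every dimension, and we determine the asymptotic maximal lattice width of bodies with subexponentially many interior integral points.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Minkowski and van der Corput \cite{vdC36}, a convex body $K=-K$ in $\R^d$ with $k$ interior integral points has volume at most $2^{d-1}(k+1)$. If $k=1$ and we only ask that the origin is the barycenter, then the sharp bound is $(d+1)^d/d!$. This was conjectured by Ehrhart and recently proved in \cite{OAI26a}.

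With no assumption on the body there is no bound. For $d\geq2$, $k\in\N$ and $d-1<t\leq d$, the simplex
\[
T_{k,t}:=\conv\Bigl(0,\ te_1,\ \dots,\ te_{d-1},\ \frac{(k+1)t}{t-d+1}\,e_d\Bigr)
\]
has exactly the interior integral points $(1,\dots,1,j)$ with $1\leq j\leq k$, and
\[
\vol(T_{k,t})=\frac{t^d}{d!\,(t-d+1)}\,(k+1)
\]
tends to infinity as $t\to d-1$.

In the plane, Bohnert \cite{Boh23} showed that the lattice width $\lw(K)$ can take the place of symmetry. For $k\geq1$, the triangle $T_{k,t}$ has the largest area among bodies of lattice width $t\in(1,2]$, and for larger width the area is at most $2(k+1)+\frac12$. The latter is Scott's bound for lattice polygons \cite{Sco76}.

We prove bounds of this kind in all dimensions. A \textit{lattice projection of rank $r$} is a linear map $\pi\colon\R^d\to\R^r$ with $\pi(\Z^d)=\Z^r$, where $1\leq r\leq d$. We write $\Vol=r!\vol$ for the normalized volume in $\R^r$, and we call
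\[
\vw(K):=\inf_\pi\ \Vol(\pi K)^{1/\operatorname{rank}\pi}
\]
the \textit{volume width} of $K$. It lies between $\frac12\lw(K)$ and $\lw(K)$. For the standard simplex $\Delta_d:=\conv(0,e_1,\dots,e_d)$ we have $\vw(t\Delta_d)=t$.

\begin{thm}\label{ThmVolume}
Let $K\subseteq\R^d$ be a convex body with $k:=|\inte(K)\cap\Z^d|\geq1$. Suppose that $\Vol(\pi K)\geq(d+1)^r$ for all lattice projections $\pi$ of rank $r<d$, as is the case if $\lw(K)\geq2d+2$. Then
\[
\vol(K)\leq\frac{(d+1)^d}{d!}\,k .
\]
\end{thm}

Equality holds for $(d+1)\Delta_d$, so the constant is optimal. Since $T_{k,t}\supseteq t\Delta_d$, no volume bound exists if $(d+1)^r$ is replaced by $(d-1)^r$ in the hypothesis. The next theorem treats the threshold $d^r$ in between.

\begin{thm}\label{ThmScott}
Let $d\geq2$, let $K\subseteq\R^d$ be a convex body with $k\geq 0$ interior integral points, and let $\pi$ be a lattice projection of rank $d-1$ with $\vw(\pi K)\geq d$. Then
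\[
\vol(K)\leq\frac{d^d}{d!}\,k+\vol(\pi K),
\]
and for every $k$ equality is attained by $T_{k,d}$.

Moreover, let $V(d,k)$ be the supremum of $\vol(K)$ over all convex bodies with $k$ interior integral points and $\Vol(\pi K)\geq d^r$ for all lattice projections of rank $r<d$. Then
\[
\lim_{k\to\infty}\frac{V(d,k)}{k}=\frac{d^d}{d!}.
\]
\end{thm}

So the factor $2$ in the bounds of Scott and Bohnert becomes $d^d/d!$ in dimension $d$. Both theorems come from the following structure theorem, which is our main result.

\begin{thm}\label{ThmPartition}
Every convex body $K\subseteq\R^d$ with $\vw(K)\geq d+1$ has a partition into measurable, possibly empty sets $K_m$, indexed by $m\in\inte(K)\cap\Z^d$, such that
\[
\int_{K_m}(x-m)\dd x=0\qquad\text{and}\qquad\vol(K_m)\leq\frac{(d+1)^d}{d!}.
\]
\end{thm}

In particular, the barycenter of $K$ lies in the convex hull of its interior integral points. Both constants are best possible in every dimension. Indeed, for $d<t\leq d+1$ the only interior integral point of $t\Delta_d$ is $(1,\dots,1)$. It is not the barycenter if $t<d+1$, and the volume bound is attained if $t=d+1$.

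For lattice polytopes with $k\geq1$, the volume is bounded with no assumption on the width \cite{Hen83,LZ91,Pik01}, and the sharp bound in dimension $3$ was completed in \cite{LTTZ26}. Such bounds are necessarily doubly exponential in $d$, whereas the constant in Theorem \ref{ThmVolume} is less than $e^d$.

For arbitrary convex bodies, the closest result is the proof of the flatness conjecture by Wang and Xue. Their estimate \cite[Theorem 1.2]{WX26} bounds the covering radius $\mu(K)$ by $(d+1)/\vw(K)$. One can pass from the covering radius to the number of integral points with $k\geq(1-\mu(K))^d\vol(K)$, see \cite{FL22}. This is efficient for very wide bodies. At $\vw(K)=d+1$, however, $\mu(K)$ can be $d/(d+1)$, and the resulting bound exceeds that of Theorem \ref{ThmVolume} by the factor $d!$.

A related quantity, going back to Kannan and Lov\'asz, is the largest lattice width $\Flt(d,k)$ of a convex body in $\R^d$ with at most $k$ interior integral points. By \cite{MSW22,WX26} we have $\Flt(d,0)=(2+o(1))d$. Averkov, Codenotti, Freyer and Huang \cite{ACFH26} proved $\Flt(2,k)\leq3\sqrt k$ for $k\geq1$ and asked how $\Flt(d,1)/\Flt(d,0)$ behaves for large $d$. Their estimates, together with Makai's inequality, bound the upper limit by $1+1/e$, and they showed that the limit is $1$ when only simplices are allowed. We obtain the general answer.

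\begin{coro}\label{CorWidth}
For all $d,k\geq1$ we have
\[
\Flt(d,k)\leq2(d+1)^{1-1/d}\,k^{1/d}.
\]
In particular, $\Flt(d,k)=(2+o(1))d$ if $d\to\infty$ and $\log k=o(d)$.
\end{coro}

The proof of Theorem \ref{ThmPartition} has two parts. First we show that every convex function takes, at some interior integral point, a value not exceeding its mean over $K$. For this we adapt the minimization over orders of vanishing from the proof of Fujita's freeness conjecture \cite{OAI26b}. The use of this method for convex bodies, the link to lattice projections and the comparison of a ball with a surrounding shell are due to \cite{WX26}. That paper uses exponential averages of the orders. To control a convex function we need the plain average over a basis, as in \cite{FO18,BJ20}. The new ingredient is to smooth each basis element by small translations, which makes the minimization well posed and does not enlarge Newton polytopes. This is related in spirit to the differentiation method of \cite{EKL95}.

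Second, we bound the volume of each piece by a stronger form of Ehrhart's inequality. The idea of counting orders of vanishing at the identity of the torus comes from \cite{OAI26a}. We replace the analytic part of that proof by a short argument in characteristic $p$.

Section 2 contains the properties of the volume width and some counting lemmas. Section 3 treats convex functions. In Section 4 we bound the pieces and then prove the results stated above.

\section{The volume width of a convex body}

In this section, we show that a large volume width forces spaces of Laurent polynomials to stay large when they are restricted to a submanifold of the torus. We also record two elementary lemmas that are needed in both parts of the proof.

\begin{rem}\label{Makai}
A \textit{convex body} is a compact convex set with nonempty interior. The volume width is monotone, homogeneous of degree one and invariant under translations, and it does not decrease under lattice projections. Every lattice projection of $\Delta_d$ is a full-dimensional lattice polytope, so $\vw(\Delta_d)=1$.

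The lattice width is the same infimum taken over projections of rank one. Makai's inequality, which is now a theorem (see \cite[Section 1.3]{WX26} and the reference given there), states that $\Vol(K)\geq(d+1)(\lw(K)/2)^d$. We apply it to all lattice projections of $K$. Since $(r+1)^{1/r}$ decreases in $r$, we get
\[
\tfrac12(d+1)^{1/d}\lw(K)\leq\vw(K)\leq\lw(K).
\]
We need Makai's inequality only for the statements about $\lw(K)$.
\end{rem}

\begin{defi}
Let $\TT:=(\CC/2\pi i\Z)^d$, which we identify with the algebraic torus $(\CC^\ast)^d$ by $x_j=e^{z_j}$. For a convex body $K$ with $0\in\inte(K)$ and $N\in\N$ we put
\[
A_N:=NK\cap\Z^d,\qquad D_N:=|A_N|,\qquad R_N:=\operatorname{span}_\CC\{e^{\langle a,z\rangle}\mid a\in A_N\}.
\]
Thus $R_MR_N\subseteq R_{M+N}$ and $D_N=(1+o(1))\vol(K)N^d$.
\end{defi}

The next two statements are variants of \cite[Proposition 2.2 and Lemma 4.1]{WX26}.

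\begin{lemma}\label{Count}
Let $0\in\inte(K)$ and $0<t<\vw(K)$. There is an $M_0$ such that $r!\,|\pi(A_M)|\geq(tM)^r$ for all $M\geq M_0$ and all lattice projections $\pi$, where $r$ is the rank of $\pi$.
\end{lemma}
\begin{proof}
First we fix $\pi$. Choose $c$ such that $cK$ contains a fundamental cell of the lattice $\ker\pi\cap\Z^d$ in $\ker \pi$. Then every integral point of $(M-c)\pi K$ has a preimage in $A_M$, and the claim holds for this $\pi$ and large $M$.

It remains to treat all but finitely many kernels at once. Choose $\delta>0$ with $[0,\delta]^d\subseteq K$ and an integer $H_0\geq\max(1,2t/\delta)^d$. Let $H$ be the largest absolute value of a determinant of $r$ of the vectors $\pi(e_j)$. We may assume that it is attained by $\pi(e_1),\dots,\pi(e_r)$. These vectors generate a sublattice $\Lambda\subseteq\Z^r$ of index $H$. By Cramer's rule, the coordinates of every $\pi(e_j)$ in this basis lie in $\frac1H\Z\cap[-1,1]$. So only finitely many kernels have $H<H_0$.

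Now let $H\geq H_0$. The set of cosets of $\Lambda$ reached by sums of at most $l$ vectors $\pi(e_j)$ grows strictly with $l$ until it contains all cosets. So $l=H_0$ gives at least $H_0$ cosets. We add to such sums all vectors $\sum_{j\leq r}c_j\pi(e_j)$ with integers $0\leq c_j\leq\delta M/2$. If $\delta M/2\geq H_0$, this gives at least $H_0(\delta M/2)^r\geq(tM)^r$ points of $\pi(A_M)$.
\end{proof}

\begin{coro}\label{Restriction}
In the situation of Lemma \ref{Count}, let $g$ be a holomorphic immersion of a polydisc of dimension $r\geq1$ into $\TT$. Then for $M\geq M_0$ we have
\[
r!\,\dim\{s\circ g\mid s\in R_M\}\geq(tM)^r .
\]
\end{coro}
\begin{proof}
Some $r$ of the functions $x_j\circ g$ have independent differentials at a point, so they are algebraically independent. The field they generate has a lexicographic valuation with value group $\Z^r$ that is trivial on $\CC$. We extend it to the field of meromorphic functions on the polydisc. Sending $a\in\Z^d$ to the value of $x^a\circ g$ is a homomorphism whose image is free abelian of rank at least $r$. Hence some lattice projection $\pi$ of rank $r$ factors through it. Functions with distinct values are linearly independent, so the dimension is at least $|\pi(A_M)|$.
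\end{proof}

For a vector $\gamma$ with nonnegative entries we write $|\gamma|$ for the sum of its entries.

\begin{lemma}\label{Bathtub}
Let $c\colon\N^r\to[0,1]$ have finite support and sum $n$. Then
\[
\sum_\gamma c(\gamma)|\gamma|\geq\frac r{r+1}(r!)^{1/r}n^{1+1/r}-\frac{rn}2 .
\]
\end{lemma}
\begin{proof}
Consider the density on $\R_{\geq0}^r$ that equals $c(\gamma)$ on $\gamma+[0,1)^r$. The integral of $x_1+\dots+x_r$ against it is $\sum_\gamma c(\gamma)|\gamma|+rn/2$. Among densities bounded by $1$ with mass $n$, this integral is smallest for the indicator function of $(r!\,n)^{1/r}\Delta_r$.
\end{proof}

\begin{lemma}\label{Triangular}
Let $0=F_0\subset F_1\subset\dots\subset F_D$ be spaces of formal power series over a field with $\dim F_i=i$, and fix a well-ordering of the monomials. Then there are $s_i\in F_i\setminus F_{i-1}$ with pairwise distinct least monomials. The least monomial of a linear combination of the $s_i$ is the smallest of the least monomials of those $s_i$ that occur in it.
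\end{lemma}
\begin{proof}
Start with any element of $F_i\setminus F_{i-1}$. As long as it has the same least monomial as some $s_j$ with $j<i$, cancel this monomial with a multiple of $s_j$. The least monomial increases each time, so we reach $s_i$ after fewer than $i$ steps. The last statement holds because the smallest of these monomials cannot cancel.
\end{proof}

\section{Integral points and mean values of convex functions}

In this section, we prove the first half of Theorem \ref{ThmPartition} in the following dual form.

\begin{thm}\label{MeanValue}
Let $K\subseteq\R^d$ be a convex body with $\vw(K)\geq d+1$ and let $\varphi\colon\R^d\to\R$ be convex. Then there is an $m\in\inte(K)\cap\Z^d$ with
\[
\varphi(m)\leq\frac1{\vol(K)}\int_K\varphi(x)\dd x .
\]
\end{thm}

We construct a plurisubharmonic weight on $\TT$ whose mass concentrates near a point. An $L^2$ estimate then gives a nonzero holomorphic function, and its exponents are the integral points we are looking for.

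Until the final proof of this section we assume $0\in\inte(K)$ and $\vw(K)>d+1$. We fix $t$ with $d+1<t<\vw(K)$ and a positive integer $c$ with $e_1,\dots,e_d\in cK$. Then we fix $M\geq M_0$ so large that $tM>(d+1)L$ for $L:=M+dc$. Since
\[
\sum_{1\leq i\leq N/L}D_{N-iL}=(1+o(1))\frac{ND_N}{(d+1)L},
\]
all sufficiently large $N$ satisfy
\begin{equation}\label{LargeN}
tM\sum_{1\leq i\leq N/L}D_{N-iL}>\Bigl(N+\frac12\Bigr)D_N .
\end{equation}
We fix such an $N$, put $D:=D_N$, and take an arbitrary enumeration $a_1,\dots,a_D$ of $A_N$. A \textit{triangular basis} of $R_N$ is a basis $B=(s_1,\dots,s_D)$ with
\[
s_i\in e^{\langle a_i,z\rangle}+\operatorname{span}_\CC\{e^{\langle a_j,z\rangle}\mid j<i\}.
\]

\subsection{A minimization problem}

\begin{defi}
A \textit{test} $(g,w)$ consists of a vector $w\in\R^d_{\geq0}$ and a holomorphic map $g\colon U\to\TT$ on a polydisc $U\subseteq\CC^d$ centered at $0$, such that $g$ is injective outside a proper analytic subset. Its \textit{rank} is the maximal rank of the differential of the restriction of $g$ to
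\[
U_w:=\{y\in U\mid y_j=0\text{ whenever }w_j>0\}.
\]
We give the variable $y_j$ the weight $w_j$, and we give $d$ further variables $\zeta_1,\dots,\zeta_d$ the weight $1$. For a power series in $(y,\zeta)$, let $\ord_w$ be the least weight of a monomial that occurs. For $0\neq s\in R_N$ we put
\[
v(s):=\ord_w s(g(y)+\zeta)=\min_{\alpha\in\N^d}\bigl(|\alpha|+\ord_w((\partial^\alpha s)\circ g)\bigr),
\]
where the derivatives are taken in $z$. For a triangular basis $B$ we put
\[
\Phi_B(g,w):=|w|+\ord_w(\det g')-\frac1{ND}\sum_{i=1}^Dv(s_i).
\]
\end{defi}

\begin{rem}\label{Bounded}
A nonzero linear combination of $D$ distinct exponentials vanishes to order less than $D$ at every point, as we see from a Vandermonde determinant on a generic line. Hence $v(s)\leq D-1$, and only $|\alpha|<D$ matters in the minimum above. For the same reason, the plurisubharmonic function
\[
\psi_h:=\frac1{ND}\sum_{i=1}^D\log\sum_{|\alpha|<D}h^{2|\alpha|}\,|\partial^\alpha s_i|^2
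\]
associated with $B$ is smooth on $\TT$ for every $h>0$.
\end{rem}

Given $B$, we choose a log resolution $f\colon Y\to\TT$ of the product of all nonzero $\partial^\alpha s_i$ with $|\alpha|<D$. So $f$ is proper and birational, $Y$ is smooth, and the zeros of $\det f'$ and of these functions on $Y$ form a divisor $E$ with simple normal crossings.

Around each $q\in Y$ we choose coordinates $y$, centered at $q$ and defined beyond the closure of the open unit polydisc $U_q$, in which the components of $E$ through $q$ are $y_1=0,\dots,y_l=0$ and all these functions are monomials times units. We write $f_q$ for $f$ in these coordinates. Then $(f_q,w)$ is a test for every $w$, and
\begin{equation}\label{Chart}
\Phi_B(f_q,w)=|w|+\sum_{j\leq l}\kappa_jw_j-\frac1{ND}\sum_{i=1}^D\min_\alpha\Bigl(|\alpha|+\sum_{j\leq l}\kappa_{i\alpha j}w_j\Bigr).
\end{equation}
Here $\alpha$ runs over the indices with $|\alpha|<D$ and $\partial^\alpha s_i\neq0$, and $\kappa_j,\kappa_{i\alpha j}$ are the multiplicities of $\det f'$ and $(\partial^\alpha s_i)\circ f$ along $y_j=0$. The function \eqref{Chart} is continuous in $w$ and at least $|w|-D/N$, so it has a minimum $\Phi_q$.

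\begin{lemma}\label{Integrals}
For $h\to0$ the following holds, with positive constants $C$ independent of $h$.
\begin{enumerate}
\item For every test $(g,w)$ there is a compact set $W\subseteq\TT$ with
\[
\int_We^{-\psi_h}\geq C\,h^{2\Phi_B(g,w)}.
\]
If the test has rank $0$, then $W$ can be any closed ball around $g(0)$.
\item For every $q\in Y$ we have
\[
\int_{f(U_q)}e^{-\psi_h}\leq C\,|\log h|^d\,h^{2\Phi_q}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $h^w\eta:=(h^{w_j}\eta_j)_j$. For a nonzero holomorphic function $G$ on $U$, the functions $h^{-\ord_wG}G(h^w\eta)$ converge locally uniformly to the sum of the terms of least weight in $G$. Choose a small closed ball $P\subseteq U$ on which this limit has no zero for $G=\det g'$. The set $h^wP$ has volume $h^{2|w|}\vol(P)$. On it, up to constants, $|\det g'|$ is at least $h^{\ord_w\det g'}$ and $e^{\psi_h\circ g}$ is at most $h^{2\sum_iv(s_i)/(ND)}$. A change of variables gives the bound for the integral over $g(h^wP)$. These sets stay in a compact set, and they converge to $g(0)$ if the rank is $0$.

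(2) On $U_q$ we substitute $|y_j|=h^{w_j}$ with $w\in\R^d_{\geq0}$. Then
\[
|\det f_q'|^2\,e^{-\psi_h\circ f_q}\,|y_1\cdots y_d|^2\leq C\,h^{2\Phi_B(f_q,w)}.
\]
After integration over the angles, the Lebesgue measure divided by $|y_1\cdots y_d|^2$ becomes $(2\pi|\log h|)^d\dd w$. For $h\leq\frac12$ we finally have
\[
\int h^{2\Phi_B(f_q,w)}\dd w\leq h^{2\Phi_q}\int4^{\Phi_q+D/N-|w|}\dd w,
\]
and the last integral is finite.
\end{proof}

\begin{lemma}\label{Minimum}
The function $\Phi_B(g,w)$ attains a minimum $\Phi_{\min}$ over all triangular bases and all tests. For a suitable basis we have $\Phi_{\min}=\min_{q\in Y}\Phi_q$.
\end{lemma}
\begin{proof}
Fix $B$. By \eqref{Chart}, $\Phi_q$ depends only on the multiplicities along the components of $E$ through $q$. Hence $\Phi(B):=\min_q\Phi_q$ exists. Since $f$ is proper, every compact subset of $\TT$ is covered by finitely many sets $f(U_q)$. So Lemma \ref{Integrals} gives $\Phi_B(g,w)\geq\Phi(B)$ for every test. Thus $\Phi(B)$ is the minimum of $\Phi_B$ and does not depend on the resolution.

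It remains to see that $\Phi(B)$ takes only finitely many values. The triangular bases form an affine space. Let $Z$ be an irreducible subvariety of it. On $\TT\times Z_{\mathrm{reg}}$ we take a log resolution of the product of those $\partial^\alpha s_i$ with $|\alpha|<D$ that do not vanish identically there. We apply generic smoothness to the resolution and to all intersections of components of its divisor. Over a dense open subset of $Z$, the resolution then restricts to a log resolution of each fiber, with the same multiplicities and the same nonempty intersections. So $\Phi(B)$ is constant on this open subset, and Noetherian induction finishes the proof.
\end{proof}

\subsection{Minimizing tests have rank zero}

This is the step in which the volume width is used.

\begin{prop}\label{RankZero}
If $\Phi_B(g,w)=\Phi_{\min}$, then $(g,w)$ has rank $0$.
\end{prop}
\begin{proof}
Suppose that the rank is $r\geq1$.

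\textit{Step 1: Coordinates.} Let $y'$ be the variables $y_j$ of positive weight. We regard power series as series in $(y',\zeta)$ whose coefficients are holomorphic functions on $U_w$. Then $\ord_w$ depends only on which coefficients vanish identically. So $\Phi_B(g,w)$ does not change if we move the origin within $U_w$, shrink $U$, or change the coordinates of weight $0$ among themselves. By the rank theorem at a general point of $U_w$, we may therefore assume the following:
\begin{itemize}
\item The coordinates on $U_w$ are $(u,u')$ with $u\in\CC^r$, and $g|_{U_w}$ depends only on $u$ and is an immersion in $u$.
\item Some monomial of least weight in $\det g'$ does not involve $u$.
\end{itemize}

We order the monomials in $(y,\zeta)$ first by weight, then by their degree in $u$, and then lexicographically. This is a well-ordering compatible with multiplication. For a Laurent polynomial $s\neq0$, let
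\[
(\gamma(s),\beta(s))\in\N^r\times\N^{2d-r}
\]
be the exponent of the least monomial of $s(g(y)+\zeta)$, where $\gamma(s)$ is the exponent of $u$. For $j\in\N$ we put
\[
\Gamma_j(\beta):=\{\gamma(s)\mid0\neq s\in R_j,\ \beta(s)=\beta\},\qquad n_j(\beta):=|\Gamma_j(\beta)|.
\]
Then $\Gamma_i(0)+\Gamma_j(\beta)\subseteq\Gamma_{i+j}(\beta)$, and $\sum_\beta n_j(\beta)=D_j$ by Lemma \ref{Triangular}.

\textit{Step 2: The exponents of $u$ are large on average.} The part of weight $0$ in $s(g(y)+\zeta)$ is $s\circ g|_{U_w}$, which involves only $u$. If it is nonzero, then $\beta(s)=0$. So Corollary \ref{Restriction} and Lemma \ref{Triangular} give
\[
r!\,n_M(0)\geq(tM)^r .
\]
The space $R_c$ contains $1,x_1,\dots,x_d$. Since $g|_{U_w}$ is an immersion in $u$, suitable linear combinations of these functions restrict to $u_i$ plus terms of higher degree. Hence $\Gamma_c(0)$ contains $0$ and all unit vectors, and $\Gamma_{dc}(0)\supseteq\{0,1\}^r$. It follows that
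\[
\Gamma_{j+L}(\beta)+[0,1]^r\ \supseteq\ \bigl(\Gamma_j(\beta)+[0,1]^r\bigr)+\bigl(\Gamma_M(0)+[0,1]^r\bigr).
\]
If $n_j(\beta)>0$, the Brunn--Minkowski inequality now gives
\[
n_{j+L}(\beta)^{1/r}\geq n_j(\beta)^{1/r}+tM(r!)^{-1/r}.
\]
Taking the $(r+1)$-st power, we get
\[
n_{j+L}(\beta)^{1+1/r}\geq n_j(\beta)^{1+1/r}+(r+1)\,tM(r!)^{-1/r}\,n_j(\beta),
\]
and this also holds if $n_j(\beta)=0$. We sum over all $\beta$ and over $j=N-iL$ with $1\leq i\leq N/L$. Together with Lemma \ref{Bathtub} and \eqref{LargeN}, this yields
\begin{align}
\sum_\beta\sum_{\gamma\in\Gamma_N(\beta)}|\gamma|
&\geq\frac r{r+1}(r!)^{1/r}\sum_\beta n_N(\beta)^{1+1/r}-\frac{rD}2\notag\\
&\geq r\Bigl(tM\sum_{1\leq i\leq N/L}D_{N-iL}-\frac D2\Bigr)>rND.\label{Orders}
\end{align}

\textit{Step 3: A better test.} By Lemma \ref{Triangular} there is a triangular basis $B'=(s'_1,\dots,s'_D)$ with distinct least monomials. So $\sum_i|\gamma(s_i')|$ is the left-hand side of \eqref{Orders}. For every $\theta\in\R$, the subspace of $R_N$ on which $v\geq\theta$ is spanned by the $s_i'$ that it contains. It therefore contains at least as many $s_i'$ as $s_i$. Hence $\sum_iv(s_i')\geq\sum_iv(s_i)$, that is, $\Phi_{B'}(g,w)\leq\Phi_{\min}$.

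Let $w_\eps$ arise from $w$ by giving $u_1,\dots,u_r$ the weight $\eps>0$. The $w$-weights of monomials take only finitely many values in each bounded interval. So for small $\eps$ the number $v(s_i')$ increases by exactly $\eps|\gamma(s_i')|$, and the order of $\det g'$ does not change. By \eqref{Orders},
\[
\Phi_{B'}(g,w_\eps)=\Phi_{B'}(g,w)+\eps\Bigl(r-\frac1{ND}\sum_{i=1}^D|\gamma(s_i')|\Bigr)<\Phi_{\min},
\]
which is a contradiction.
\end{proof}

\subsection{From concentration to integral points}

\begin{prop}\label{Covering}
The Minkowski sum
\[
Q:=\frac1{ND}\sum_{i=1}^D\conv(a_1,\dots,a_i)
\]
meets $b+\Z^d$ for every $b\in\R^d$.
\end{prop}
\begin{proof}
Take a basis $B$ as in Lemma \ref{Minimum}. We claim that the set
\[
P:=\{f(q)\mid q\in Y,\ \Phi_q=\Phi_{\min}\}
\]
is finite. Let $\Phi_B(f_q,w)=\Phi_{\min}$. By \eqref{Chart} we have $w_j=0$ for $j>l$. So the equations $y_j=0$ for $w_j>0$ define, near $q$, an intersection of components of $E$. By Proposition \ref{RankZero}, $f$ is constant on it near $q$, and hence on its whole connected component through $q$. There are only finitely many such connected components, which proves the claim.

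Choose $p\in P$ and small concentric closed balls $W\subset W'$ around $p$ such that the shell $\Sigma:=W'\setminus\inte(W)$ misses $P$. The compact set $f^{-1}(\Sigma)$ is covered by finitely many $U_q$ with $\Phi_q>\Phi_{\min}$. So Lemma \ref{Integrals} gives
\begin{equation}\label{Concentration}
\int_\Sigma e^{-\psi_h}\Big/\int_We^{-\psi_h}\longrightarrow0\qquad(h\to0).
\end{equation}

Fix $\eps>0$, write $\xi:=\re z$, and put
\[
\Psi:=\psi_h-2\langle b,\xi\rangle+2\eps\sqrt{1+\|\xi\|^2}.
\]
This function is smooth and strictly plurisubharmonic. On $W'$ its complex Hessian is bounded below, and $\Psi-\psi_h$ is bounded, independently of $h$. Let $\chi$ be a smooth function that equals $1$ on $W$ and is supported in $W'$. The flat metric on $\TT$ is complete and K\"ahler, and $\mathrm dz_1\wedge\dots\wedge\mathrm dz_d$ trivializes the canonical bundle. So H\"ormander's estimate \cite[VIII, Theorem 6.1]{Dem12} gives a function $\sigma$ with $\bar\partial\sigma=\bar\partial\chi$ and
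\[
\int_\TT|\sigma|^2e^{-\Psi}\leq\int_\TT|\bar\partial\chi|^2_{i\partial\bar\partial\Psi}\,e^{-\Psi}\leq C\int_\Sigma e^{-\psi_h},
\]
where $C$ does not depend on $h$. By \eqref{Concentration}, for small $h$ we cannot have $\sigma=1$ on $W$. We fix such an $h$. Then $G:=\chi-\sigma$ is a nonzero holomorphic function with $\int_\TT|G|^2e^{-\Psi}<\infty$.

All derivatives of $s_i$ have their exponents among $a_1,\dots,a_i$. Hence $\psi_h\leq2H_Q(\xi)+C'$ for a constant $C'$, where $H_Q$ is the support function of $Q$. Let $m\in\Z^d$ be an exponent in the Laurent series of $G$. Parseval's identity in the imaginary directions gives
\[
\int_{\R^d}\exp\Bigl(2\langle m+b,\xi\rangle-2H_Q(\xi)-2\eps\sqrt{1+\|\xi\|^2}\Bigr)\dd\xi<\infty .
\]
If $m+b$ had distance more than $\eps$ from $Q$, the integrand would be bounded below by a positive constant on an open cone. So $b+\Z^d$ has distance at most $\eps$ from the compact set $Q$, for every $\eps>0$.
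\end{proof}

\begin{proof}[Proof of Theorem \ref{MeanValue}]
We translate $K$ and $\varphi$ so that $0\in\inte(K)$, and look for a point of a coset $b+\Z^d$. Bounded sets contain only finitely many such points, which justifies the limits below.

Assume first that $\vw(K)>d+1$. For large $N$ we enumerate $A_N$ so that $\varphi(a_i/N)$ is nondecreasing. Then $\varphi\leq\varphi(a_i/N)$ on $\frac1N\conv(a_1,\dots,a_i)$. By convexity, $Q\subseteq K$ and $\varphi\leq\frac1D\sum_i\varphi(a_i/N)$ on $Q$. For $N\to\infty$ this sum tends to the mean of $\varphi$ over $K$. So Proposition \ref{Covering} gives a point of $K\cap(b+\Z^d)$ at which $\varphi$ is at most its mean. If $\vw(K)=d+1$, we get the same from $(1+\delta)K$ with $\delta\to0$.

To obtain an interior point, let $\|\cdot\|_K$ be the gauge function of $K$ and $\lambda:=1+\max_K\varphi-\min_K\varphi$. We apply the result to $\varphi+\varphi_j$, where
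\[
\varphi_j(x):=\lambda\max\bigl(0,\,1+j(\|x\|_K-1)\bigr).
\]
The convex function $\varphi_j$ is nonnegative and equals $\lambda$ on the boundary of $K$, and its mean over $K$ tends to $0$ as $j\to\infty$. So for large $j$ the point we get is interior, and $j\to\infty$ gives the claim.
\end{proof}

\section{Volume bounds in terms of the number of interior integral points}

In this section, we use Theorem \ref{MeanValue} to distribute the volume of $K$ among its interior integral points. We push this distribution outwards as far as possible. Then no point is surrounded by other integral points inside the convex hull of its own share, and this bounds the size of the share.

\subsection{Densities with an integral barycenter}

\begin{prop}\label{Surround}
Let $\rho\colon\R^d\to[0,1]$ be measurable with compact support and
\[
\int\rho>\frac{(d+1)^d}{d!}.
\]
Suppose that the barycenter $m_0$ of $\rho$ is integral, and let $C$ be the convex hull of the support of the measure $\rho\dd x$. Then $m_0$ is a convex combination of points of $\inte(C)\cap\Z^d$ different from $m_0$.
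\end{prop}
\begin{proof}
We may assume $m_0=0$. Since the measure has a density, $0\in\inte(C)$. If the claim fails, there is a linear form $\ell$ that is positive on all nonzero points of $\inte(C)\cap\Z^d$. After a small perturbation, $\ell$ is also injective on $\Z^d$.

For a large integer $N$ and $a\in\Z^d$ we put
\[
c_a:=\int_{a+[0,1)^d}\rho(x/N)\dd x\in[0,1],\qquad A:=\{a\mid c_a>0\},
\]
and further
\[
n:=\sum_ac_a=N^d\int\rho,\qquad\bar a:=\frac1n\sum_ac_aa,\qquad\tau:=\frac{(d!\,n)^{1/d}}{d+1}-\frac12>0.
\]

Let $p$ be a prime. We expand Laurent polynomials over $\mathbb F_p$ as power series in $x_1-1,\dots,x_d-1$, and order the monomials in these variables by degree and then lexicographically. By Lemma \ref{Triangular} there are
\[
s_a\in x^a+\operatorname{span}_{\mathbb F_p}\{x^{a'}\mid a'\in A,\ \ell(a')<\ell(a)\}\qquad(a\in A)
\]
whose least monomials $(x-1)^{\gamma_a}$ are distinct. Lemma \ref{Bathtub} gives $\sum_ac_a|\gamma_a|\geq dn\tau$. Therefore
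\[
G:=\prod_{a\in A}s_a^{\,j_a},\qquad j_a:=\Bigl\lceil\frac{p\,c_a}{n\tau}\Bigr\rceil,
\]
vanishes to order at least $dp$ at $(1,\dots,1)$. So $G$ lies in the ideal generated by the elements $(x_i-1)^p=x_i^p-1$. This means that the coefficients of $G$ sum to zero over every residue class of exponents modulo $p\Z^d$.

The exponent of $G$ on which $\ell$ is largest is $u:=\sum_aj_aa$, and its coefficient is $1$. Hence $G$ has another exponent $u+pm$ with $m\in\Z^d$, and $\ell(m)<0$. With $J:=\sum_aj_a$ we have $(u+pm)/J\in\conv(A)$. For $p\to\infty$ we get $u/J\to\bar a$ and $p/J\to\tau$. The vectors $m$ thus stay bounded, and so there is an $m\in\Z^d$ with
\[
\ell(m)<0\qquad\text{and}\qquad\bar a+\tau m\in\conv(A).
\]

Now we divide by $N$ and let $N\to\infty$. The set $\frac1N\conv(A)$ lies within distance $\sqrt d/N$ of $C$, we have $\bar a/N\to0$, and
\[
\frac\tau N\longrightarrow\tau_0:=\frac{(d!\int\rho)^{1/d}}{d+1}>1 .
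\]
Again the vectors $m$ stay bounded, so we find an $m\in\Z^d$ with $\ell(m)<0$ and $\tau_0m\in C$. Then $m\in\inte(C)$, which contradicts the choice of $\ell$.
\end{proof}

\begin{rem}
For the indicator function of a convex body, Proposition \ref{Surround} contains the inequality conjectured by Ehrhart and proved in \cite{OAI26a}. We need the stronger statement because our pieces need not be convex, and their convex hulls may contain many integral points.
\end{rem}

\subsection{Convex bodies of volume width at least $d+1$}

\begin{proof}[Proof of Theorem \ref{ThmPartition}]
The set $S:=\inte(K)\cap\Z^d$ is nonempty by Theorem \ref{MeanValue}. Let $\mathcal P$ be the set of all families $(\rho_m)_{m\in S}$ in $L^\infty(K)$ with $\rho_m\geq0$ and $\sum_m\rho_m=1$. It is convex and weak-$\ast$ compact. Let $\mathcal P_0$ be the closed subset defined by
\[
\int_K(x-m)\rho_m(x)\dd x=0\qquad\text{for all }m\in S.
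\]

We show that $\mathcal P_0$ is nonempty by the usual separation argument for the convex order, as in \cite{Str65}. Otherwise there are vectors $\xi_m\in\R^d$ with
\[
\sum_{m\in S}\int_K\langle\xi_m,x-m\rangle\rho_m(x)\dd x<0
\]
on all of $\mathcal P$. The maximum of the left-hand side is $\int_K\varphi$ for the convex function $\varphi(x):=\max_m\langle\xi_m,x-m\rangle$. But $\varphi\geq0$ on $S$, which contradicts Theorem \ref{MeanValue}.

Choose $(\rho_m)\in\mathcal P_0$ such that $\sum_m\|m\|^2\int\rho_m$ is maximal, and suppose that $\int\rho_m>(d+1)^d/d!$ for some $m$. Let $C\subseteq K$ be the convex hull of the support of $\rho_m\dd x$. By Proposition \ref{Surround}, $m$ is a convex combination $\sum_j\lambda_jm_j$ of distinct points $m_j\in S\cap\inte(C)$ different from $m$.

Consider the probability densities $\theta\rho_m$ with bounded $\theta\geq0$. Their barycenters form a convex set whose closure contains the support of $\rho_m\dd x$. So this set contains $\inte(C)$, and each $m_j$ is the barycenter of such a density $\theta_j\rho_m$. For small $\delta>0$ we replace
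\[
\rho_m\ \text{ by }\ \Bigl(1-\delta\sum_j\lambda_j\theta_j\Bigr)\rho_m\qquad\text{and}\qquad\rho_{m_j}\ \text{ by }\ \rho_{m_j}+\delta\lambda_j\theta_j\rho_m .
\]
The new family lies in $\mathcal P_0$, and the maximized sum has increased by $\delta(\sum_j\lambda_j\|m_j\|^2-\|m\|^2)>0$. This contradiction shows that $\int\rho_m\leq(d+1)^d/d!$ for all $m$.

Finally we use the form of Lyapunov's convexity theorem in \cite{DWW51}. For finitely many integrable functions $F$ on $K$, it gives a measurable partition $(K_m)$ with $\int_{K_m}F=\int_KF\rho_m$ for all $m$ and all these $F$. We apply it to $1,x_1,\dots,x_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmVolume}]
If $\Vol(K)<(d+1)^d$, the bound holds because $k\geq1$. Otherwise $\vw(K)\geq d+1$, and we add up the volumes of the $k$ sets in Theorem \ref{ThmPartition}. The statement about the lattice width follows from Remark \ref{Makai}.
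\end{proof}

\subsection{Consequences for Scott's inequality and the lattice width}

\begin{proof}[Proof of Theorem \ref{ThmScott}]
After a unimodular transformation, $\pi$ forgets the last coordinate. Let $l(x)$ be the length of the vertical segment of $K$ over $x\in\pi K$. The function $l$ is concave. If $m$ is an interior integral point of $\pi K$, then the number $k_m$ of interior integral points of $K$ over $m$ satisfies $l(m)\leq k_m+1$.

Theorem \ref{ThmPartition} in dimension $d-1$ gives a partition of $\pi K$ into sets $P_m$ of volume at most $d^{d-1}/(d-1)!=d^d/d!$. By Jensen's inequality,
\[
\vol(K)=\sum_m\int_{P_m}l(x)\dd x\leq\sum_m\vol(P_m)(k_m+1)\leq\frac{d^d}{d!}\,k+\vol(\pi K).
\]
For $K=T_{k,d}$ we have $\pi K=d\Delta_{d-1}$, and both sides equal $(k+1)d^d/d!$. Since $T_{k,d}\supseteq d\Delta_d$, this also gives $V(d,k)\geq(k+1)d^d/d!$.

Now let $K$ be as in the definition of $V(d,k)$, and put $\omega:=\vol(K)^{1/d}$. For $0<\lambda<\omega$, Blichfeldt's theorem gives two points of $K/\lambda$ that differ by a nonzero integral vector. Let $\pi$ be a lattice projection of rank $d-1$ along this vector. Then $\vw(\pi K)\geq d$ and $\max l\geq\lambda$. Concavity of $l$ gives $\vol(K)\geq\lambda\vol(\pi K)/d$. With the first part and $\lambda\to\omega$ we get
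\[
\omega^d\leq\frac{d^d}{d!}\,k+d\,\omega^{d-1},\qquad\text{and so}\qquad\omega\leq d+\Bigl(\frac{d^d}{d!}\,k\Bigr)^{1/d}.
\]
Together with the lower bound, this gives the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorWidth}]
Let $K$ have at most $k$ interior integral points. We may assume $\lw(K)\geq2(d+1)^{1-1/d}$. Then $\vw(K)\geq d+1$ by Remark \ref{Makai}. Makai's inequality and Theorem \ref{ThmPartition} give
\[
(d+1)\Bigl(\frac{\lw(K)}2\Bigr)^d\leq\Vol(K)\leq k(d+1)^d,
\]
which is the upper bound. The asymptotic formula follows because $\Flt(d,k)\geq\Flt(d,0)\geq2d-O(\sqrt d)$ by \cite{MSW22}.
\end{proof}

\begin{rem}
We have not determined the exact maximal volume for each individual $k$. The simplex
\[
(d+1)\conv(0,e_1,\dots,e_{d-1},je_d),\qquad j\in\Z_{\geq1},
\]
has $k=(d+1)j-d$ interior integral points and normalized volume $(k+d)(d+1)^{d-1}$. So Theorem \ref{ThmVolume} is exact for $k=1$ and within a factor $d+1$ for all these $k$.

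For $k\geq1$, the simplex $(d+\frac1k)\conv(0,e_1,\dots,e_{d-1},ke_d)$ has $k$ interior integral points. Hence
\[
V(d,k)\geq\frac k{d!}\Bigl(d+\frac1k\Bigr)^d .
\]
For $d=2$ the right-hand side is $2(k+1)+\frac1{2k}$, a value that also occurs in \cite{Boh23}. Theorem \ref{ThmScott} shows that this lower bound is asymptotically exact. We leave open whether it is exact for all $k$.
\end{rem}

\begin{thebibliography}{ACFH26}

\bibitem[ACFH26]{ACFH26} G. Averkov, G. Codenotti, A. Freyer, K. Huang, \textit{Exact flatness constant for one-point convex bodies and the discrete isominwidth problem: the planar case}, arXiv:2604.27260.

\bibitem[BJ20]{BJ20} H. Blum, M. Jonsson, \textit{Thresholds, valuations, and K-stability}, Adv. Math. 365 (2020), 107062.

\bibitem[Boh23]{Boh23} M. Bohnert, \textit{Area bounds for planar convex bodies containing a fixed number of interior integral points}, arXiv preprint, 2023.

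\bibitem[Dem12]{Dem12} J.-P. Demailly, \textit{Complex analytic and differential geometry}, online book, 2012.

\bibitem[DWW51]{DWW51} A. Dvoretzky, A. Wald, J. Wolfowitz, \textit{Relations among certain ranges of vector measures}, Pacific J. Math. 1 (1951), 59--74.

\bibitem[EKL95]{EKL95} L. Ein, O. K\"uchle, R. Lazarsfeld, \textit{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995), 193--219.

\bibitem[FL22]{FL22} A. Freyer, E. Lucas, \textit{Interpolating between volume and lattice point enumerator with successive minima}, Monatsh. Math. 198 (2022), 717--740.

\bibitem[FO18]{FO18} K. Fujita, Y. Odaka, \textit{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. 70 (2018), 511--521.

\bibitem[Hen83]{Hen83} D. Hensley, \textit{Lattice vertex polytopes with interior lattice points}, Pacific J. Math. 105 (1983), 183--191.

\bibitem[LZ91]{LZ91} J. C. Lagarias, G. M. Ziegler, \textit{Bounds for lattice polytopes containing a fixed number of interior points in a sublattice}, Canad. J. Math. 43 (1991), 1022--1035.

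\bibitem[LTTZ26]{LTTZ26} F. Liu, J. Tang, S. Tao, Z. Zhang, \textit{The Zaks--Perles--Wills volume conjecture I: three-dimensional lattice polytopes}, arXiv:2611.22337.

\bibitem[MSW22]{MSW22} L. Mayrhofer, J. Schade, S. Weltge, \textit{Lattice-free simplices with lattice width $2d-o(d)$}, in: Integer Programming and Combinatorial Optimization (IPCO 2022), Springer, 2022.

\bibitem[OAI26a]{OAI26a} OpenAI, \textit{Ten advances in mathematics and theoretical computer science}, chapter on Ehrhart's volume conjecture, 2026.

\bibitem[OAI26b]{OAI26b} OpenAI, \textit{Fujita's freeness conjecture}, preprint, 2026, \url{github.com/openai/math}.

\bibitem[Pik01]{Pik01} O. Pikhurko, \textit{Lattice points in lattice polytopes}, Mathematika 48 (2001), 15--24.

\bibitem[Sco76]{Sco76} P. R. Scott, \textit{On convex lattice polygons}, Bull. Austral. Math. Soc. 15 (1976), 395--399.

\bibitem[Str65]{Str65} V. Strassen, \textit{The existence of probability measures with given marginals}, Ann. Math. Statist. 36 (1965), 423--439.

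\bibitem[vdC36]{vdC36} J. G. van der Corput, \textit{Verallgemeinerung einer Mordellschen Beweismethode in der Geometrie der Zahlen II}, Acta Arith. 2 (1936), 145--146.

\bibitem[WX26]{WX26} J. Wang, F. Xue, \textit{The flatness and subspace flatness conjectures}, arXiv:2612.28987.

\end{thebibliography}

\end{document}
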